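\documentclass[11pt]{article}
\usepackage{natbib,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Classical and Sparse Principal Components:\\
(In)consistency from One $\chi^2$ Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Extended Abstract}
\end{center}
{\small
Johnstone and Lu studied principal components analysis (PCA) of $n$
observations on $p$ variables drawn from a Gaussian factor model. Their
main result has two halves. The leading sample eigenvector is consistent
exactly when $p/n \to 0$. If the true component is sparse, then PCA on the
coordinates of large sample variance is consistent even when $p$ grows
like a power of $n$. This note gives short proofs of both halves, in the
original generality and with constants at least as good.

Inconsistency is read from one column of the sample covariance matrix
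$S$. The error of PCA is at least half the angle between the true
component $\rho$ and $S\rho$, and the tangent of that angle is at least a
fixed multiple of a ratio of two $\chi$ variables. No eigenvalue of any
random matrix is estimated.

Consistency of sparse PCA is read from the individual entries of $S$. A
deterministic inequality charges each discarded coordinate its signal
energy, and each retained coordinate twice the largest entrywise error.
Both charges are at most a constant times
$\min\{\rho_\nu^2, (n^{-1}\log n)^{1/2}\}$, and sparsity makes their sum
small. Again no random eigenvalue is estimated.

A bound on a matrix norm is needed only for the upper bound on the error
of classical PCA, and it is proved here in a paragraph. The one probability
estimate behind all three proofs is Chernoff's bound for $\chi^2$.
\par}

\section{Introduction}

Let $x_1, \ldots, x_n \in \mathbb{R}^p$ be observations with known mean
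zero, and let $S = n^{-1}\sum_i x_i x_i^T$. The first sample principal
component $\hat\rho$ is a unit vector at which $u^T S u$ is largest. The
basic test case is the single component model
\begin{equation}
  \label{eq:single}
  x_i = v_i \rho + \sigma z_i, \qquad
  v_i \sim N(0,1), \quad z_i \sim N_p(0,I),
\end{equation}
with all variables independent and $\sigma > 0$ fixed. Error is measured
by the angle $\angle(\hat\rho,\rho) \in [0,\pi/2]$ between the lines that
the two vectors span.

\citet{jl}, cited below as JL with the numbering of the arXiv version,
showed that

(a) $\hat\rho$ is consistent if and only if $p/n \to 0$, with an explicit
error bound, and likewise when there are many components (their Theorems
1--3), and

(b) when $\rho$ is sparse, a preliminary selection of coordinates by
sample variance restores consistency (their Theorem 5).

Our purpose is to prove (a) and (b) by simpler means. Sections
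\ref{sec:classical} and \ref{sec:sparse} state the results and compare
the arguments with earlier ones. Complete proofs are in the Appendix;
citations there give credit and are not steps of a proof. Theorem 4 of JL,
a side result on selecting a prescribed number of coordinates, is neither
used nor reproved.

\section{(In)consistency of classical PCA}
\label{sec:classical}

Extra components cost little, so we pass at once to the multicomponent
model
\begin{equation}
  \label{eq:multi}
  x_i = \sum_{j=1}^m v_i^j \rho^j + \sigma z_i, \qquad i = 1,\ldots,n.
\end{equation}
Here $p \geq 2$, $m \leq p$ and the vectors $\rho^j$ may all change with
$n$. The assumptions are those of JL.

(A) The $\rho^j$ are orthogonal, and
$\|\rho^1\| > \|\rho^2\| \geq \cdots \geq \|\rho^m\|$. We put $\rho^j = 0$
for $j > m$.

(B) The variables $v_i^j \sim N(0,1)$ and $z_i \sim N_p(0,I)$ are all
independent.

(C) As $n \to \infty$, the sequence $(\|\rho^j\|)_{j \geq 1}$ converges in
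$\ell_1$ to $(\varrho_j)_{j \geq 1}$, and $p/n \to c \in [0,\infty)$.

Write
\[
  \theta = \angle(\hat\rho,\rho^1), \qquad
  s_j = (\sigma^2 + \|\rho^j\|^2)^{1/2}, \qquad
  \bar s_j = \lim_n s_j = (\sigma^2 + \varrho_j^2)^{1/2}.
\]
Almost sure statements hold however the samples for different $n$ are
coupled.

\begin{theorem}
  \label{th:upper}
In model (\ref{eq:multi}) under (A)--(C), if $\varrho_1 > \varrho_2$, then
almost surely
\begin{equation}
  \label{eq:upper}
  \limsup_{n\to\infty} \, \sin\theta \leq
  \frac{\sigma\sqrt c\,(2\bar s_1 + 2\bar s_2 + \sigma\sqrt c)}
       {\varrho_1^2 - \varrho_2^2}.
\end{equation}
\end{theorem}

The proof is in Appendix \ref{sec:pf-upper}. Since
$\bar s_j \leq \varrho_j + \sigma$, the right side of (\ref{eq:upper}) is
at most half of
\[
  \frac{4\sigma\sqrt c}{\varrho_1^2 - \varrho_2^2}
  \Bigl[\, \sum_j \varrho_j + (2+\sqrt c)\sigma \Bigr],
\]
which is the bound in Theorem 3 of JL and, for $m=1$, in their Theorem 1.
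In particular $\hat\rho$ is consistent when $c = 0$. The converse is
contained in the next result.

\begin{theorem}
  \label{th:lower}
In model (\ref{eq:multi}) under (A) and (B), there are for each $n$
independent $\chi$ variables, on $p-1$ and $n$ degrees of freedom, for
which
\begin{equation}
  \label{eq:lower}
  \theta \geq \frac12 \arctan
  \Bigl( \frac{\sigma}{s_1} \, \frac{\chi_{(p-1)}}{\chi_{(n)}} \Bigr).
\end{equation}
If (C) holds too, then
$\liminf \theta \geq \frac12\arctan(\sigma\sqrt c/\bar s_1)$ almost
surely, and $\liminf E\theta$ obeys the same bound. Thus
$\liminf E\theta > 0$ whenever $c > 0$.
\end{theorem}

The proof is in Appendix \ref{sec:pf-lower}. The theorem includes Theorem
2 of JL, and also the lower bound in their Theorem 3, whose proof they
omit.

\medskip
\textit{Earlier proofs of inconsistency.} JL reverse the sign of the
signal--noise cross term in $S$ to get a second matrix $S_-$ with the same
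law. They then separate the leading eigenvectors of $S$ and $S_-$, using
estimates that are uniform over a cone about $\rho$ and the theorem of
\citet{geman} on the largest Wishart eigenvalue. \citet{paul} and
\citet{nadler} obtain more, namely the exact limit of $\theta$ for a fixed
number of components, but they use the limiting spectrum of the noise.
Other lower bounds come from information inequalities \citep{vulei,wahl}
or from contour expansions \citep{tranvu}.

The shortest earlier argument that we know, and the closest to ours, lies
within the proof of Theorem 3.1 of \citet{dlh}, who also allow
non-Gaussian data. With $e = \rho^1/\|\rho^1\|$, they start from the
residual inequality
\begin{equation}
  \label{eq:residual}
  \|(I - ee^T)Se\| \leq \lambda_{\max}(S) \sin\theta ,
\end{equation}
of a kind classical in numerical analysis \citep[Ch.~11]{parlett}. They
must then bound $\lambda_{\max}(S)$, which they do by means of
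\citet{sv}, and they treat very large dimension by a separate rank
argument. We replace (\ref{eq:residual}) by the scale-free inequality
\begin{equation}
  \label{eq:key}
  \angle(e, Se) \leq 2\theta.
\end{equation}
Its left side depends on a single column of $S$. The random matrix step
therefore disappears, as does the division into cases, and the bound holds
for every sample.

Neither ingredient is new in isolation. Inequality (\ref{eq:key}) says
little more than that a step of the power method does no harm. Lemma 1 of
JL is a version of it with constant 3, which they apply to $S_-$ and
$\hat\rho$; the simplification comes from applying it to $S$ and $\rho^1$.
The law of the column $Se$ is used by \citet{paul} and \citet{nadler}.
Essentially the same angle appears in \citet[Prop.~7.1]{nakayama} as the
error of an oracle estimate, to be linked to PCA through an eigenvalue gap
and a perturbation theorem. By (\ref{eq:key}), a lower bound needs
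neither.

We claim less for Theorem \ref{th:upper}. Its proof arranges standard
devices so as to reach the constants of JL, with unbounded $m$, without
quoting a perturbation theorem or a limit theorem for eigenvalues.

\section{The sparse PCA algorithm}
\label{sec:sparse}

We return to model (\ref{eq:single}) and, like JL, regard $\sigma$ as
known. Put $\epsilon_n = (n^{-1}\log n)^{1/2}$ and fix $\gamma > 0$. The
estimator in their consistency theorem is formed as follows.

1. \textit{Basis.} Express the data in a fixed orthonormal basis
$\{e_\nu\}$. This preserves the form of (\ref{eq:single}), so we take the
$e_\nu$ to be the coordinate vectors.

2. \textit{Subset.} Retain the coordinates in
$\hat I = \{\nu : S_{\nu\nu} \geq \sigma^2(1+\gamma\epsilon_n)\}$.

3. \textit{Reduced PCA.} Let $\hat\rho_I$ maximize $u^T S u$ among unit
vectors supported on $\hat I$. If $\hat I$ is empty, the error
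$\angle(\hat\rho_I,\rho)$ is counted as $\pi/2$.

\subsection{Sparsity}

The component is assumed to lie in a weak $\ell_q$ ball. That is, for
constants $C$ and $0 < q < 2$ that do not depend on $n$, the decreasing
rearrangement of its coefficients satisfies
\begin{equation}
  \label{eq:weak}
  |\rho|_{(\nu)} \leq C\nu^{-1/q}, \qquad \nu = 1,\ldots,p.
\end{equation}
The restriction $q < 2$ is tacit in the statement of JL and is used in
their proof. It cannot be dropped. For $q \geq 2$ the flat vector
$\rho_\nu = Cp^{-1/2}$ satisfies (\ref{eq:weak}), and if $p/n \to c > 0$
and $\gamma > \sqrt{12}$, then (\ref{eq:in}) below shows that $\hat I$ is
eventually empty.

\subsection{Consistency}

\begin{theorem}
  \label{th:sparse}
In model (\ref{eq:single}), suppose that $\|\rho\| \to \varrho > 0$, that
(\ref{eq:weak}) holds, and that $p = O(n^\alpha)$ for some $\alpha > 0$.
If $\gamma^2 > 8\alpha + 4$, then almost surely
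\[
  \sin^2 \angle(\hat\rho_I,\rho) = O\bigl(\epsilon_n^{1-q/2}\bigr),
\]
and so $\angle(\hat\rho_I,\rho) \to 0$.
\end{theorem}

For $\alpha = 1$ this gives Theorem 5 of JL with their threshold constant
$\gamma > \sqrt{12}$. General $\alpha$ gives the extension that they
mention after it. The proof is in Appendix \ref{sec:pf-sparse}.

JL enclose $\hat I$ between two deterministic sets and count their
elements. They split the error in the selected submatrix into signal, cross
and Wishart terms, bound these with the help of the larger set and Geman's
theorem, and then apply an eigenvector perturbation theorem. We use one
inequality, (\ref{eq:charge}), that holds for all index sets at once, so
that the dependence of $\hat I$ on the data needs no attention.

The tools behind that inequality are familiar. Comparing the criterion at
the estimate and at the target is the method of \citet{vulei}, and
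controlling a sparse matrix through its largest entry is the method of
\citet{bl}. For further analysis of this selection rule see \citet{aw} and
\citet{ma}. What we add is the observation that entrywise control alone
proves the theorem of JL for the whole range $q < 2$. Little is lost by so
crude a bound: up to a logarithm, the rate in Theorem \ref{th:sparse} is
that of the lower bound of \citet{bjnp} for the worst case risk of this
method.

\appendix
\section{Appendix}

\subsection{Preliminaries}

Norms are Euclidean for vectors and operator norms for matrices.

\medskip
\textbf{Angles.} The angle between lines through the origin satisfies the
triangle inequality.

\begin{lemma}
  \label{lem:angle}
Let $S$ be positive semidefinite, and let $u$ be a unit eigenvector for
its largest eigenvalue $\lambda$. If $e$ is a unit vector with
$Se \neq 0$, then $\angle(e,Se) \leq 2\angle(e,u)$.
\end{lemma}

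\begin{proof}
Let $\theta = \angle(e,u)$; we may suppose $\theta < \pi/2$. After a
choice of sign for $u$, we have $e = u\cos\theta + w\sin\theta$ with $w$ a
unit vector orthogonal to $u$. Then
$Se = \lambda u\cos\theta + Sw\sin\theta$, where $Sw \perp u$ and
$\|Sw\| \leq \lambda$. Hence $\angle(u,Se) \leq \theta$, and the triangle
inequality finishes the proof.
\end{proof}

\textbf{A large deviation inequality.} For $d \geq 1$ and $x > 0$,
\begin{equation}
  \label{eq:chi}
  P\{ |\chi^2_{(d)} - d| \geq x \}
  \leq 2\exp\Bigl\{ -\frac{x^2}{4(d+x)} \Bigr\}.
\end{equation}
Indeed, for $t = \pm x/d > -1$, Chernoff's bound for the tail beyond
$d(1+t)$ is $\exp\{-d[t - \log(1+t)]/2\}$, and
$t - \log(1+t) = \int_0^t s(1+s)^{-1}ds \geq t^2/(2+2|t|)$.

Take $x$ to be an arbitrarily small multiple of $n$ and use the
Borel--Cantelli lemma. For any $O(n)$ such variables, each on $O(n)$
degrees of freedom, we get $\chi^2_{(d)} = d + o(n)$, and hence
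\begin{equation}
  \label{eq:lln}
  \chi_{(d)} = \sqrt d + o(\sqrt n)
  \qquad \text{uniformly, almost surely.}
\end{equation}

\textbf{Blocks of the sample covariance matrix.} In model
(\ref{eq:multi}), choose orthonormal coordinates whose $j$th axis contains
$\rho^j$. The first coordinate vector is then $e = \rho^1/\|\rho^1\|$, and
the data matrix $[x_1 \cdots x_n]$ has independent entries, with law
$N(0,s_j^2)$ in row $j$. Write its first row as $s_1 h^T$ and the other
rows as $DG$, where $D = \mathrm{diag}(s_2,\ldots,s_p)$ and where $h$ and
$G$ have independent $N(0,1)$ entries. Given $h$, the vector
$g = Gh/\|h\|$ is $N_{p-1}(0,I)$, so it is independent of $h$. Multiplying
out,
\begin{equation}
  \label{eq:blocks}
  S = \begin{pmatrix} a & b^T \\ b & W \end{pmatrix}, \qquad
  a = \frac{s_1^2\|h\|^2}{n}, \quad
  b = \frac{s_1\|h\|}{n}\,Dg, \quad
  \|W\| = \frac{\|DG\|^2}{n}.
\end{equation}

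\textbf{A norm bound.} The next lemma is used only for Theorem
\ref{th:upper}. It is the upper half of Geman's theorem for Gaussian
entries, and the proof is that of \citet{silverstein}.

\begin{lemma}
  \label{lem:norm}
If $G$ is $r \times n$ with independent $N(0,1)$ entries and $r = O(n)$,
then $\|G\| \leq \sqrt n + \sqrt r + o(\sqrt n)$ almost surely.
\end{lemma}

\begin{proof}
Transform the columns orthogonally so that the first row becomes
$(\chi_{(n)},0,\ldots,0)$. Then transform rows $2,\ldots,r$ orthogonally
so that their first entries become $\chi_{(r-1)},0,\ldots,0$. Each
transformation depends only on the vector being reduced, so the lower
right $(r-1)\times(n-1)$ block still has independent $N(0,1)$ entries.
Repeat on this block, and continue until rows or columns run out. Entries
already reduced are not disturbed, and the norm is unchanged. The final
matrix has $\chi_{(n)},\chi_{(n-1)},\ldots$ on the diagonal,
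$\chi_{(r-1)},\chi_{(r-2)},\ldots$ just below it, and zeros elsewhere. Its
norm is at most the largest diagonal entry plus the largest subdiagonal
entry. Now use (\ref{eq:lln}).
\end{proof}

\subsection{Upper Bound: Proof of Theorem \ref{th:upper}}
\label{sec:pf-upper}

The criterion is no smaller at $\hat\rho$ than at $e$. By
(\ref{eq:blocks}), therefore,
\[
  a \leq \hat\rho^T S\hat\rho
    \leq a\cos^2\theta + 2\|b\|\sin\theta + \|W\|\sin^2\theta,
\]
which gives a bound of the type due to \citet{dk}:
\begin{equation}
  \label{eq:gap}
  (a - \|W\|)\sin\theta \leq 2\|b\|.
\end{equation}

To estimate $b$ and $W$, let $k = \lceil\sqrt n\,\rceil + 1$. Then
$s_k \to \sigma$, because $k\|\rho^k\| \leq \sum_j\|\rho^j\| = O(1)$. Let
$\Pi$ be the projection on the coordinates $2 \leq j < k$, which has rank
$o(n)$. The diagonal matrix $D$ is entrywise at most
$s_k I + (s_2 - s_k)\Pi$, so for any matrix $M$ with $p-1$ rows,
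\[
  \|DM\| \leq s_k\|M\| + (s_2 - s_k)\|\Pi M\|.
\]
(A related reduction to projections is made in \citealp[Lemma 2.3]{dlh}.)
Apply this to $M = g$ with (\ref{eq:lln}), and to $M = G$ with Lemma
\ref{lem:norm}. Almost surely,
\[
  \limsup \frac{\|Dg\|}{\sqrt n} \leq \sigma\sqrt c, \qquad
  \limsup \frac{\|DG\|}{\sqrt n}
     \leq \sigma(1+\sqrt c) + (\bar s_2 - \sigma)
     = \bar s_2 + \sigma\sqrt c.
\]
Since $\|h\|/\sqrt n \to 1$, it follows that $a \to \bar s_1^2$, that
$\|b\| \leq \bar s_1\sigma\sqrt c + o(1)$, and that
$\|W\| \leq \bar s_2^2 + 2\bar s_2\sigma\sqrt c + \sigma^2 c + o(1)$.
Insert these in (\ref{eq:gap}) and use $\sin\theta \leq 1$:
\[
  (\bar s_1^2 - \bar s_2^2)\sin\theta
  \leq 2\bar s_1\sigma\sqrt c + 2\bar s_2\sigma\sqrt c + \sigma^2 c + o(1).
\]
As $\bar s_1^2 - \bar s_2^2 = \varrho_1^2 - \varrho_2^2$, this is
(\ref{eq:upper}). \qed

\subsection{Lower Bound: Proof of Theorem \ref{th:lower}}
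\label{sec:pf-lower}

If $\hat\rho$ were close to $e$, multiplication by $S$ would barely turn
$e$. But $Se$ is the first column in (\ref{eq:blocks}), and every
$s_j \geq \sigma$, so
\[
  \tan\angle(e,Se) = \frac{\|b\|}{a}
   = \frac{\|Dg\|}{s_1\|h\|}
   \geq \frac{\sigma}{s_1}\,\frac{\|g\|}{\|h\|}.
\]
Lemma \ref{lem:angle} gives $\theta \geq \frac12\angle(e,Se)$, and this
proves (\ref{eq:lower}). Under (C), $\|g\|/\|h\| \to \sqrt c$ almost
surely by (\ref{eq:lln}). This gives the bound on $\liminf\theta$, and
Fatou's lemma gives the bound on $\liminf E\theta$. \qed

\subsection{Proof of Theorem \ref{th:sparse}}
\label{sec:pf-sparse}

\textit{Outline.} Let $\Sigma = ES = \sigma^2 I_p + \rho\rho^T$ and
$\delta = \max_{\mu,\nu}|S_{\mu\nu} - \Sigma_{\mu\nu}|$. We (i) bound the
error by a sum of charges, one for each coordinate, (ii) bound the entries
of $S - \Sigma$, and (iii) add up the charges.

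\medskip
\textit{Details.} Step (i). Whatever the set $\hat I$ may be,
\begin{equation}
  \label{eq:charge}
  \|\rho\|^2\sin^2\angle(\hat\rho_I,\rho)
  \leq \sum_{\nu\notin\hat I}\rho_\nu^2 + \sum_{\nu\in\hat I} 2\delta.
\end{equation}
To see this, let $\rho_I$ agree with $\rho$ on $\hat I$ and vanish
elsewhere. If $\rho_I = 0$ there is nothing to prove. Otherwise, note that
each unit vector $u$ supported on $\hat I$ satisfies
\[
  |u^T S u - \sigma^2 - (u^T\rho)^2|
  \leq \delta\Bigl(\sum_\nu |u_\nu|\Bigr)^2 \leq \delta|\hat I|.
\]
Comparing the maximizer $\hat\rho_I$ with $u = \rho_I/\|\rho_I\|$ gives
$(\hat\rho_I^T\rho)^2 \geq \|\rho_I\|^2 - 2\delta|\hat I|$. Subtract both
sides from $\|\rho\|^2$ to obtain (\ref{eq:charge}).

\medskip
Step (ii). Fix $\kappa > 0$ with $8\alpha + 4 < \kappa^2 < \gamma^2$, and
put $t = \kappa\epsilon_n$. For a fixed $x \neq 0$, the ratio
$x^T S x/x^T\Sigma x$ has the law of $\chi^2_{(n)}/n$. By (\ref{eq:chi}),
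the statement
\begin{equation}
  \label{eq:event}
  |x^T(S-\Sigma)x| \leq t\,x^T\Sigma x
  \quad \text{for all } x = e_\mu \pm e_\nu, \ 1 \leq \mu,\nu \leq p,
\end{equation}
fails with probability at most $4p^2 n^{-\kappa^2/(4+4t)}$. This is
summable in $n$, since $\kappa^2/4 > 2\alpha + 1$ and $t \to 0$. So almost
surely (\ref{eq:event}) holds, with $t \leq \frac12$, for all large $n$.
Taking the difference of the two choices of sign, we find
\begin{equation}
  \label{eq:entries}
  |S_{\mu\nu} - \Sigma_{\mu\nu}|
  \leq \tfrac12 t\,(\Sigma_{\mu\mu} + \Sigma_{\nu\nu}).
\end{equation}
In particular, $\delta \leq \kappa(\sigma^2 + \|\rho\|^2)\epsilon_n$.

\medskip
Step (iii). By (\ref{eq:entries}), $S_{\nu\nu}$ lies between
$(1-t)(\sigma^2+\rho_\nu^2)$ and $(1+t)(\sigma^2+\rho_\nu^2)$. The
selection rule therefore gives
\begin{align}
  \nu \in \hat I \quad &\Rightarrow \quad
     (1+t)\rho_\nu^2 \geq \sigma^2(\gamma-\kappa)\epsilon_n,
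     \label{eq:in} \\
  \nu \notin \hat I \quad &\Rightarrow \quad
     (1-t)\rho_\nu^2 \leq \sigma^2(\gamma+\kappa)\epsilon_n.
     \label{eq:out}
\end{align}
In (\ref{eq:charge}), a retained coordinate is charged
$2\delta = O(\epsilon_n)$, which by (\ref{eq:in}) is also $O(\rho_\nu^2)$.
A discarded coordinate is charged $\rho_\nu^2$, which by (\ref{eq:out}) is
also $O(\epsilon_n)$. Thus every charge is at most
$K\min(\rho_\nu^2,\epsilon_n)$, with $K$ independent of $n$ and $\nu$.
Summing by means of (\ref{eq:weak}), with the integral comparison that JL
use for their bias term,
\[
  \|\rho\|^2\sin^2\angle(\hat\rho_I,\rho)
  \leq K\int_0^\infty \min(C^2 s^{-2/q},\epsilon_n)\,ds
  = \frac{2KC^q}{2-q}\,\epsilon_n^{1-q/2}.
\]
Since $\|\rho\| \to \varrho > 0$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem[Amini and Wainwright(2009)]{aw}
Amini, A. A. and Wainwright, M. J. (2009). High-dimensional analysis of
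semidefinite relaxations for sparse principal components.
\textit{Ann. Statist.} \textbf{37}, 2877--2921.

\bibitem[Bickel and Levina(2008)]{bl}
Bickel, P. J. and Levina, E. (2008). Covariance regularization by
thresholding. \textit{Ann. Statist.} \textbf{36}, 2577--2604.

\bibitem[Birnbaum et al.(2013)]{bjnp}
Birnbaum, A., Johnstone, I. M., Nadler, B. and Paul, D. (2013). Minimax
bounds for sparse PCA with noisy high-dimensional data.
\textit{Ann. Statist.} \textbf{41}, 1055--1084.

\bibitem[Davis and Kahan(1970)]{dk}
Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a
perturbation. III. \textit{SIAM J. Numer. Anal.} \textbf{7}, 1--46.

\bibitem[Dinh et al.(2026)]{dlh}
Dinh, T. H., Le, C. T. and Ho, M. T. (2026). Spectral reduction of sample
covariance matrices and applications to principal component analysis.
arXiv:2612.16989.

\bibitem[Geman(1980)]{geman}
Geman, S. (1980). A limit theorem for the norm of random matrices.
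\textit{Ann. Probab.} \textbf{8}, 252--261.

\bibitem[Johnstone and Lu(2009)]{jl}
Johnstone, I. M. and Lu, A. Y. (2009). Sparse principal components
analysis. arXiv:0901.4392 (manuscript of 2004). Revised as: On consistency
and sparsity for principal components analysis in high dimensions.
\textit{J. Amer. Statist. Assoc.} \textbf{104}, 682--693.

\bibitem[Ma(2013)]{ma}
Ma, Z. (2013). Sparse principal component analysis and iterative
thresholding. \textit{Ann. Statist.} \textbf{41}, 772--801.

\bibitem[Nadler(2008)]{nadler}
Nadler, B. (2008). Finite sample approximation results for principal
component analysis: a matrix perturbation approach.
\textit{Ann. Statist.} \textbf{36}, 2791--2817.

\bibitem[Nakayama(2026)]{nakayama}
Nakayama, Y. (2026). Sub-Gaussian HDLSS principal component analysis:
high-probability theory and numerical evidence for NRM, CDM, and block
noise reduction. arXiv:2611.29058.

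\bibitem[Parlett(1998)]{parlett}
Parlett, B. N. (1998). \textit{The Symmetric Eigenvalue Problem}. SIAM,
Philadelphia.

\bibitem[Paul(2007)]{paul}
Paul, D. (2007). Asymptotics of sample eigenstructure for a large
dimensional spiked covariance model. \textit{Statist. Sinica}
\textbf{17}, 1617--1642.

\bibitem[Silverstein(1985)]{silverstein}
Silverstein, J. W. (1985). The smallest eigenvalue of a large dimensional
Wishart matrix. \textit{Ann. Probab.} \textbf{13}, 1364--1368.

\bibitem[Srivastava and Vershynin(2013)]{sv}
Srivastava, N. and Vershynin, R. (2013). Covariance estimation for
distributions with $2+\varepsilon$ moments. \textit{Ann. Probab.}
\textbf{41}, 3081--3111.

\bibitem[Tran and Vu(2026)]{tranvu}
Tran, P. and Vu, V. (2026). Estimating eigenvectors and eigenspaces of
covariance matrices: optimal bounds and conditions for consistency.
arXiv:2607.23964.

\bibitem[Vu and Lei(2012)]{vulei}
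Vu, V. Q. and Lei, J. (2012). Minimax rates of estimation for sparse PCA
in high dimensions. In \textit{Proceedings of AISTATS 2012}.

\bibitem[Wahl(2020)]{wahl}
Wahl, M. (2020). Lower bounds for invariant statistical models with
applications to principal component analysis. arXiv:2005.06869.

\end{thebibliography}

\end{document}
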